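\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nonlinear affine subspace concentration conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The distances from the points of a convex body in $\R^n$ to its tangent hyperplanes form a kernel of rank $n+1$. We prove that any kernel of rank $k$ lying below it carries at most $k/(n+1)$ of its integral. We also give a sharp bound on the fluctuations and determine all cases of equality. The affine subspace concentration conditions are the special case in which the smaller kernel arises by discarding hyperplanes. In general it need not be affine, or even continuous, in the point. As an application, we obtain a Dyer--Frieze--McDiarmid inequality for linear programs with dependent log-concave costs.
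\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A convex body with barycenter at the origin cannot put much of its cone volume on normal vectors from a small subspace. For linear subspaces this was proved by Henk and Linke \cite{HL14} and by B\"or\"oczky and Henk \cite{BH16}, and the same condition governs the even logarithmic Minkowski problem \cite{BLYZ13}. Wu found an affine counterpart by means of toric geometry.

\begin{thm}[\textit{cf.}~{\cite[Theorem A]{Wu23}}]\label{thm:Wu}
Suppose that $P\subseteq\R^n$ is a smooth reflexive polytope whose barycenter is $0$. Write $v_1,\ldots,v_m$ for the primitive inner normals of its facets $P_1,\ldots,P_m$, and $\vol$ for lattice volume. Every affine subspace $A\subsetneq\R^n$ satisfies
$$
\frac1{\dim A+1}\sum_{i\,:\,v_i\in A}\vol(P_i)\le\frac1{n+1}\sum_{i=1}^m\vol(P_i),
$$
and if $A$ gives equality, then so does some complementary affine subspace.
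\end{thm}

The inequality was extended to all centered polytopes by Freyer, Henk and Kipp \cite{FHK23}, and to all centered convex bodies by Eller and Freyer \cite{EF24}.

These results concern a family of facets whose distance functions $1+\ip{v_i}{\cdot}$ span a space of small dimension. We show that the same bound holds when the distance functions are merely \emph{bounded below} by the members of such a space, which may consist of arbitrary integrable functions.

Let $K\subseteq\R^n$ be a convex body of volume $|K|$. At almost every $p\in\partial K$ there is a unique supporting hyperplane, and we let $\ell_p(x)$ be its distance from $x\in K$. A \emph{minorant of rank at most $k$} is a function
$$
t_p(x)=\ip{G(p)}{F(x)}\qquad\text{with}\qquad t_p(x)\le\ell_p(x)\ \text{ for all such $p$ and $x$},
$$
where $G\colon\partial K\to\R^k$ and $F\colon K\to\R^k$ are integrable Borel maps. Its \emph{mass at $x$} is
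$$
M(x):=\frac1{n|K|}\int_{\partial K}t_p(x)\,dp,
$$
where $dp$ is surface measure. The kernel $\ell$ itself has rank $n+1$ and mass $1$ everywhere, so $M\le1$.

The extremal minorants come from the following construction. Call a section $L=K\cap\aff L$ of dimension $k-1$ \emph{pyramidal} if, for every $x\in K\setminus L$, the closed $k$-dimensional half-flat through $x$ bounded by $\aff L$ meets $K$ in a pyramid $\conv(L\cup\{a(x)\})$. In that case write $x=\alpha(x)q(x)+(1-\alpha(x))a(x)$ with $q(x)\in L$ and $0\le\alpha(x)\le1$, and put
$$
t^L_p(x):=\alpha(x)\,\ell_p(q(x)).
$$
For $x\in L$ put $t^L_p(x):=\ell_p(x)$.

\begin{thmA}[$=\,$Theorem~\ref{thm:main}]
Let $K\subseteq\R^n$ be any convex body, let $1\le k\le n$, and let $t$ be a minorant of rank at most $k$ with mass $M$. Then
\begin{equation}\label{eq:mean}
\frac1{|K|}\int_KM(x)\,dx\le\frac k{n+1},
\end{equation}
and for every $0\le\lambda<1$,
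\begin{equation}\label{eq:fluct}
\frac1{|K|}\int_K\frac{dx}{(1-\lambda M(x))^{n+1}}\le\frac1{(1-\lambda)^k}.
\end{equation}
Equality holds in \eqref{eq:mean} if and only if $t=t^L$ almost everywhere for a pyramidal section $L$ of dimension $k-1$. In that case equality also holds in \eqref{eq:fluct}.
\end{thmA}

For a reflexive polytope $P$, inequality \eqref{eq:mean} says the following. If integrable functions $t_i\le1+\ip{v_i}{\cdot}$ on $P$ lie in a space of dimension $k$ and have averages $\bar t_i$, then
$$
\frac1k\sum_{i=1}^m\bar t_i\,\vol(P_i)\le\frac1{n+1}\sum_{i=1}^m\vol(P_i).
$$
Theorem~\ref{thm:Wu} is the choice $t_i=1+\ip{v_i}{\cdot}$ for $v_i\in A$ and $t_i=0$ otherwise. The hypothesis on the barycenter is used only to evaluate $\bar t_i$.

The same choice gives the inequalities of \cite{FHK23,EF24}. It also gives the complementary subspace in the case of equality, which those papers obtain for certain points and hyperplanes $A$. Beyond this, Theorem A controls the cone volume \emph{near} an affine subspace, as well as cones whose apex is not the barycenter; see Corollary~\ref{cor:ASCC}.

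\begin{exmp}
Only simplices give equality in Theorem~\ref{thm:Wu}; see \cite{FHK23}. The extremals of Theorem A are much more varied.
\begin{enumerate}
\item If $K=\conv(L\cup L')$ is a join, meaning that $\aff L$ and $\aff L'$ are complementary affine subspaces, then $L$ is pyramidal. Hence \eqref{eq:mean} and \eqref{eq:fluct} are sharp for all $n$, $k$ and $\lambda$.
\item Every point of $K$ is a pyramidal section. For $k=1$ the bounds are therefore attained in \emph{every} convex body. For a reflexive polytope and $L=\{0\}$, the extremal is $t_i=\min_j(1+\ip{v_j}{\cdot})$.
\item A diagonal of a square is pyramidal, and so is every proper coordinate section of a cross-polytope.
\item Let $K$ be the set of positive semidefinite matrices of trace $1$, and let $L$ consist of those supported on an upper left block. Then $L$ is pyramidal, and $\alpha(x)q(x)$ is the Schur complement of the lower right block of $x$.
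\end{enumerate}
\end{exmp}

\subsection{Idea of the proof}

We pass to the cone over $K$ with an exponential weight. This is a limiting form of the iterated pyramids of \cite{FHK23}, where the cone volume is also already viewed as an average over the apex. The two inequalities then follow from a statement about log-concave densities.

\begin{propB}[$=\,$Proposition~\ref{prop:main}]
Let $X$ have a log-concave density $f$ on a closed convex set $C\subseteq\R^N$, and let $t$ be a minorant of rank at most $k$, where $1\le k\le N$. Then $\xi(x):=\int_{\partial C}t_p(x)f(p)\,dp$ satisfies
$$
\E\,\xi(X)\le k\qquad\text{and}\qquad\E\,e^{\lambda\xi(X)}\le(1-\lambda)^{-k}\quad(0\le\lambda<1).
$$
\end{propB}

The proofs in \cite{HL14,BH16}, on which \cite{FHK23,EF24} build, use the fact that a linear image of $X$ is log-concave. Nothing of the kind is true of $F(X)$. Instead, we cut $C$ into almost $k$-dimensional convex pieces on all of which $F$ has the same average, and on each piece we replace $F$ by a linear projection. Such partitions come from the localization method of Gromov--Milman \cite{GM87} and Lov\'asz--Simonovits \cite{LS93}; for pieces of higher dimension see \cite{Gro03,FG06,Kla17}. Our estimate on a single piece is close to the one behind the waist inequality of Akopyan and Karasev \cite[Theorem 5.4]{AK17}.

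To treat equality, we replace the cuts by smooth weights. This forces the pieces to be parallel, and homogeneity then shows that they are translates of a single cone.

Proposition B is proved in Section~\ref{sec:lc}. There we also apply it on the orthant, where it extends an inequality of Dyer, Frieze and McDiarmid \cite{DFM86} on random linear programs. Theorem A is proved in Section~\ref{sec:main}.

\section{Preliminaries}

We refer to \cite{Sch14} for convex geometry and to \cite{Fed69} for the coarea formula.

\subsection{Convex sets}

Let $C\subseteq\R^N$ be closed and convex, with nonempty interior. It is a \emph{convex body} if it is compact. A point $p\in\partial C$ is \emph{regular} if it has a unique outer unit normal $\nu(p)$, and then $\ell_p(x):=\ip{\nu(p)}{p-x}$. Almost all boundary points are regular. If $C$ is a convex body and $x\in\inter C$, polar coordinates about $x$ give, for $h\ge0$,
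\begin{equation}\label{eq:polar}
\int_Ch=\int_{\partial C}\int_0^1h\big((1-r)p+rx\big)(1-r)^{N-1}\ell_p(x)\,dr\,dp.
\end{equation}

Let $V$ be a linear subspace of dimension $k$, where $1\le k<N$, and let $\Pi$ be the orthogonal projection onto $V^\perp$. Put $\Omega:=\inter\Pi(C)$ and $C_z:=C\cap(z+V)$ for $z\in V^\perp$. For $z\in\Omega$, the slice $C_z$ is $k$-dimensional, with relative boundary $\partial C_z=\partial C\cap(z+V)$. Let $J_p$ be the length of the projection of $\nu(p)$ to $V$. This is the Jacobian of $\Pi|_{\partial C}$, and $J_p>0$ exactly when $\Pi p\in\Omega$. By the coarea formula, for almost every $z\in\Omega$ almost every point of $\partial C_z$ is regular for $C$, and for $h\ge0$,
\begin{equation}\label{eq:coarea}
\int_{\{J_p>0\}}h(p)\,dp=\int_\Omega\int_{\partial C_z}\frac{h(p)}{J_p}\,d\mathcal H^{k-1}(p)\,dz.
\end{equation}

\begin{lem}\label{lem:dense}
Choose a supporting half-space of $C$ at each point of a dense subset of $\partial C$. The intersection of these half-spaces is $C$.
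\end{lem}

\begin{proof}
Let $x\notin C$. The boundary points lying strictly between $x$ and an interior point of $C$ form a nonempty open subset of $\partial C$. No supporting half-space at such a point contains $x$.
\end{proof}

\subsection{Log-concave densities}

By a \emph{log-concave density on $C$} we mean a log-concave Borel function $f\colon C\to[0,\infty)$ with integral $1$ that is positive on $\inter C$. Such a function is bounded and decays exponentially. We attach to it the measures
$$
d\gamma=f\,dx\ \text{ on }C,\qquad d\sigma=f\,dp\ \text{ on }\partial C.
$$
We write $X$ for a random vector with law $\gamma$, and $\E h$ for $\E h(X)$. Expectation conditioned on $X\in Q$ is denoted by $\E_Q$.

By the Pr\'ekopa--Leindler inequality, marginals of log-concave functions are log-concave. Moreover, for convex sets $S,T\subseteq C$ in parallel flats and $0<\eps<1$,
\begin{equation}\label{eq:PL}
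\int_{(1-\eps)S+\eps T}f\ge\Big(\int_Sf\Big)^{1-\eps}\Big(\int_Tf\Big)^{\eps},
\end{equation}
where the integrals are taken within the flats. We need one more published result.

\begin{prop}[\textit{cf.}~{\cite[Theorem 2.9]{FMW16}}]
If $g$ is a log-concave probability density on $\R^k$, then $\beta\mapsto\beta^k\int g^\beta$ is log-concave on $(0,\infty)$.
\end{prop}

Let $Y$ have density $g=e^{-\psi}$. Bounding the logarithm of this function at $\beta=1-\lambda$ by its tangent at $\beta=1$ gives
\begin{equation}\label{eq:FMW}
\E\exp\Big(\lambda\big(k+\psi(Y)-\E\psi(Y)\big)\Big)\le(1-\lambda)^{-k}\qquad(0\le\lambda<1).
\end{equation}

\subsection{Thin partitions}

A convex body $Q\subseteq\R^N$ is \emph{$(k,\delta)$-thin} if there is a $k$-dimensional linear subspace $V$ such that the projection of $Q$ to $V^\perp$ has diameter at most $\delta$. The next lemma is the usual bisection argument of the localization method.

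\begin{lem}\label{lem:partition}
Let $f$ be a log-concave density on a convex body $C\subseteq\R^N$, let $H\colon C\to\R^k$ be $\gamma$-integrable with $1\le k\le N$, and let $\delta>0$. Then $C$ is a finite union of $(k,\delta)$-thin convex bodies $Q$ with disjoint interiors, each satisfying $\E_QH=\E H$.
\end{lem}

\begin{proof}
We may assume that $k<N$ and $\E H=0$. Enumerate as $Z_1,Z_2,\ldots$ the flats $\{x:Tx=b\}$, where $T\colon\R^N\to\R^{k+1}$ is a coordinate projection and $b\in\mathbb Q^{k+1}$.

Take such a flat and a convex body $Q\subseteq C$ with $\int_QH\,d\gamma=0$. The map
$$
S^k\longrightarrow\R^k,\qquad\theta\longmapsto\int_{Q\cap\{\ip\theta{Tx-b}\ge0\}}H\,d\gamma
$$
is continuous and odd, so it has a zero by the Borsuk--Ulam theorem. Cut $Q$ along the corresponding hyperplane, discarding a piece if it has no interior. Then $H$ has integral zero on each piece, and the interior of each piece misses the flat. Repeating this, we obtain for every $r$ a partition of $C$ into convex bodies with $\E_QH=0$ whose interiors miss $Z_1,\ldots,Z_r$.

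Suppose that for every $r$ some piece $Q_r$ is not $(k,\delta)$-thin. A subsequence converges in the Hausdorff metric to a compact convex set $Q_\infty$, necessarily of dimension at least $k+1$. Choose $T$ and a rational point $b\in\inter T(Q_\infty)$. Far out in the subsequence we have $b\in\inter T(Q_r)=T(\inter Q_r)$, a contradiction.
\end{proof}

\section{Minorants for log-concave densities}\label{sec:lc}

Let $f$ be a log-concave density on $C\subseteq\R^N$, and let $1\le k\le N$. Consider a function
\begin{equation}\label{eq:t}
t_p(x)=G_0(p)+\ip{G(p)}{F(x)}
\end{equation}
such that $t_p(x)\le\ell_p(x)$ for all regular $p\in\partial C$ and all $x\in C$. Here $G_0\in L^1(\sigma)$, $G\in L^1(\sigma;\R^k)$ and $F\in L^1(\gamma;\R^k)$ are Borel maps. When $G_0=0$, we call $t$ a \emph{minorant of rank at most $k$}. Put
$$
\xi(x):=\int_{\partial C}t_p(x)\,d\sigma(p),\qquad\bar F:=\E F,\qquad\bar t_p:=\E t_p,
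$$
so that $\E\xi=\int\bar t_p\,d\sigma(p)$. Since $\ell_p\ge0$ on $C$, we are always free to replace $t_p$ by $0$ on a Borel set of points $p$.

\begin{prop}\label{prop:main}
We have $\E\xi\le k$. If $G_0=0$, then also $\E e^{\lambda\xi}\le(1-\lambda)^{-k}$ for $0\le\lambda<1$.
\end{prop}

We first estimate a single thin body and then sum over a partition.

\subsection{Thin bodies}

\begin{lem}\label{lem:thin}
Let $f$ be a log-concave density on a convex body $Q$ that is $(k,\delta)$-thin with respect to $V$. Let $\pi$ be the orthogonal projection onto $V$, let $e^{-\psi}$ be the density of $\pi X$, and put
$$
U(x):=k+\psi(\pi x)-\E\psi(\pi X).
$$
\begin{enumerate}
\item For every $x\in\inter Q$ we have $\int_{\partial Q}(\ell_p(x)-\delta)_+\,d\sigma(p)\le U(x)$.
\item Suppose that $f=f_0e^{-\varphi}$, where $f_0$ is log-concave and $\varphi$ is convex and $\Lambda$-Lipschitz. Then the barycenter $c=\E X$ satisfies
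$$
U(c)\le k-\big(\E\varphi-\varphi(c)\big)+2\Lambda\delta.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) The fibers $Q^y:=Q\cap\pi^{-1}(y)$ have diameter at most $\delta$. Let $y=\pi x$ and $Q(\eps):=(1-\eps)Q+\eps Q^y\subseteq Q$. The fiber of $Q(\eps)$ over $(1-\eps)y'+\eps y$ is $(1-\eps)Q^{y'}+\eps Q^y$. By \eqref{eq:PL} and Jensen's inequality,
\begin{align*}
\gamma(Q(\eps))&\ge(1-\eps)^k\int_{\pi(Q)}e^{-(1-\eps)\psi(y')-\eps\psi(y)}\,dy'\\
&\ge(1-\eps)^ke^{-\eps(U(x)-k)}=1-\eps U(x)+O(\eps^2).
\end{align*}

On the other hand, for regular $p\in\partial Q$ we have $\ell_p\ge\eps(\ell_p(x)-\delta)$ on $Q(\eps)$, while $\ell_p((1-r)p+rx)=r\ell_p(x)$. Hence $(1-r)p+rx\notin Q(\eps)$ for $0<r<\eps r_p$, where $r_p:=(\ell_p(x)-\delta)_+/\ell_p(x)$. By \eqref{eq:polar} and log-concavity,
$$
1-\gamma(Q(\eps))\ge\int_{\partial Q}\int_0^{\eps r_p}f(p)^{1-r}f(x)^r(1-r)^{N-1}\ell_p(x)\,dr\,dp.
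$$
Divide by $\eps$, let $\eps\to0$, and apply Fatou's lemma.

(b) Let $e^{-\psi_0(y)}$ be the integral of $f_0$ over $Q^y$. Then $\psi_0$ is convex. Since $\varphi$ varies by at most $\Lambda\delta$ on each fiber,
$$
|\psi(\pi x)-\psi_0(\pi x)-\varphi(x)|\le\Lambda\delta\qquad(x\in\inter Q).
$$
The claim follows from this and from $\psi_0(\pi c)\le\E\psi_0(\pi X)$.
\end{proof}

\subsection{Summing over a partition}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose first that $C$ is compact, and consider any partition as in Lemma~\ref{lem:partition}. Equip each piece $Q$ with the density $f/\gamma(Q)$. Let $c_Q$ be its barycenter and $U_Q$ the function from Lemma~\ref{lem:thin}.

Two distinct pieces are separated by a hyperplane that meets $\inter C$, and such a hyperplane meets $\partial C$ in a null set. Thus almost every $p\in\partial C$ lies in exactly one piece $Q$ and is regular for it. At such a point, $C$ and $Q$ have the same function $\ell_p$. Lemma~\ref{lem:thin}(a) therefore gives
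\begin{equation}\label{eq:piece}
\int_{Q\cap\partial C}\ell_p(x)\,d\sigma(p)\le\gamma(Q)\,U_Q(x)+\delta\,\sigma(Q\cap\partial C)\qquad(x\in\inter Q).
\end{equation}

For the first assertion, take the partition for $H=F$. Then $\bar t_p=\E_Qt_p\le\ell_p(c_Q)$ for every $p$ and every piece $Q$. Sum \eqref{eq:piece} over the pieces with $x=c_Q$, and apply Lemma~\ref{lem:thin}(b). For any factorization $f=f_0e^{-\varphi}$ as in that lemma, we get
\begin{equation}\label{eq:remainder}
\E\xi\le k-\sum_Q\gamma(Q)\big(\E_Q\varphi-\varphi(c_Q)\big)+\delta\big(2\Lambda+\sigma(\partial C)\big).
\end{equation}
Taking $\varphi=0$ and letting $\delta\to0$ gives $\E\xi\le k$.

For the second assertion, put $\rho:=e^{\lambda\xi}$. This function is bounded because $\xi\le\sigma(\partial C)\operatorname{diam}C$. Take the partition for $H=\rho F$. Since $G_0=0$, we have
$$
\E[\rho\,t_p]=\E_Q[\rho\,t_p]\le\E_Q[\rho\,\ell_p].
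$$
Integrate this over $p\in Q\cap\partial C$, use \eqref{eq:piece}, and sum over $Q$. If $U$ denotes the function equal to $U_Q$ on $\inter Q$, the result is
$$
\E[\rho\,\xi]\le\E[\rho\,U]+\delta\|\rho\|_\infty\sigma(\partial C).
$$
By convexity, $e^{\lambda U}\ge\rho+\lambda\rho(U-\xi)$. Applying \eqref{eq:FMW} on each piece, we conclude that
$$
(1-\lambda)^{-k}\ge\E e^{\lambda U}\ge\E\rho-\lambda\delta\|\rho\|_\infty\sigma(\partial C).
$$
Now let $\delta\to0$.

If $C$ is unbounded, consider $C(R):=\{x\in C:|x|\le R\}$ with the density $f/\gamma(C(R))$, and set $t_p=0$ for $|p|=R$. The corresponding function is
$$
\xi_R(x)=\frac1{\gamma(C(R))}\int_{\{p\in\partial C\,:\,|p|<R\}}t_p(x)\,d\sigma(p).
$$
As $R\to\infty$, the integrability of $G_0$, $G$ and $F$ gives
\begin{equation}\label{eq:trunc}
\xi_R\to\xi\ \text{ pointwise},\qquad\E_{C(R)}\xi_R\to\E\xi.
\end{equation}
Both assertions pass to the limit, the second by Fatou's lemma.
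\end{proof}

For the uniform density on a centered body, take $t_p=\ell_p$ if $\nu(p)$ lies in a given linear subspace and $t_p=0$ otherwise. Proposition~\ref{prop:main} then gives the linear inequality of \cite{HL14,BH16}. In the next application, $F$ is not linear.

\begin{cor}\label{cor:LP}
Let $X$ be a random vector in $[0,\infty)^N$ with an upper semicontinuous log-concave density $f$, and suppose that $w_i:=\int_{\{x_i=0\}}f>0$ for all $i$. Let $B$ be a matrix with columns $B_1,\ldots,B_N$, and let $\hat u\ge0$ satisfy $B\hat u=b$. Then
$$
\E\min\{\ip Xu:Bu=b,\ u\ge0\}\le\max_I\sum_{i\in I}\frac{\hat u_i}{w_i},
$$
where $I$ runs over the index sets of linearly independent columns.
\end{cor}

\begin{proof}
We may assume that $B$ has full row rank. For $x\ge0$, let $y(x)$ be the first optimal basic solution of the dual program, in some fixed ordering of the bases. It is Borel and has at most linear growth. The functions $t_i:=\ip{B_i}{y}$ satisfy $t_i(x)\le x_i$, and the optimal value is $\ip b{y(x)}=\sum_i\hat u_it_i(x)$.

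Order the indices so that $d_i:=\hat u_i/w_i$ is nonincreasing, and put $d_{N+1}:=0$. Let $r_j$ be the rank of $B_1,\ldots,B_j$, with $r_0:=0$. Fix $j$, and let $C$ be the support of $f$. At a regular point $p\in\partial C$, set $t_p=t_i$ if $p_i=0$ for some $i\le j$, and $t_p=0$ otherwise. This is a minorant of rank at most $r_j$, so $\sum_{i\le j}w_i\E t_i\le r_j$. Summation by parts gives
$$
\sum_i\hat u_i\E t_i=\sum_j(d_j-d_{j+1})\sum_{i\le j}w_i\E t_i\le\sum_j(d_j-d_{j+1})r_j=\sum_{j\,:\,r_j>r_{j-1}}d_j.
$$
The columns occurring in the last sum are linearly independent.
\end{proof}

For independent costs that are exponential, or uniform on $[0,1]$, this is the inequality of \cite{DFM86}. Corollary~\ref{cor:LP} requires no independence.

\subsection{Extremal minorants}

In the case of equality, the thin pieces can be replaced by parallel slices.

\begin{lem}\label{lem:parallel}
Suppose that $k<N$ and $\E\xi=k$. Then there is a $k$-dimensional linear subspace $V$ such that $\E[F(X)\mid\Pi X]=\bar F$ almost surely, where $\Pi$ is the orthogonal projection onto $V^\perp$.
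\end{lem}

\begin{proof}
Call a log-concave density $f'$ on $C$ \emph{extremal} if it is bounded by a multiple of $f$ and satisfies $\E'F=\bar F$ and $\int\bar t_p\,d\sigma'=k$. Here primes denote objects attached to $f'$. By assumption, $f$ is extremal.

The function $\eta(r):=\log(1+e^r)$ is strictly convex and $1$-Lipschitz, and $e^{-\eta(r)}+e^{-\eta(-r)}=1$. Let $f'$ be extremal, and let $W$ be a linear subspace of dimension $k+1$. The map
$$
\theta\longmapsto\E'\big[(F(X)-\bar F)\,e^{-\eta(\ip\theta X)}\big]\in\R^k
$$
is continuous and odd, so it vanishes at some unit vector $\theta\in W$. Write $f'(x)e^{-\eta(\pm\ip\theta x)}=q_\pm f_\pm(x)$, where $f_\pm$ are log-concave densities, $q_\pm>0$ and $q_++q_-=1$. The mean of $F$ under each of $f_\pm$ is $\bar F$, and
$$
k=q_+\int\bar t_p\,d\sigma_++q_-\int\bar t_p\,d\sigma_-.
$$
By Proposition~\ref{prop:main}, both integrals are at most $k$. Hence $f_+$ is extremal.

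Starting from $f$, do this $N-k$ times, each time choosing $W$ orthogonal to the vectors already found. We obtain orthonormal vectors $\theta_1,\ldots,\theta_{N-k}$ and an extremal density $f'$ proportional to $fe^{-\varphi}$, where
$$
\varphi(x):=\sum_{j=1}^{N-k}\eta(\ip{\theta_j}x).
$$
Let $V$ be the orthogonal complement of these vectors.

For each large $R$, apply \eqref{eq:remainder} to the normalized restriction of $f'$ to $C(R)$, with $\delta$ so small that the last term is at most $1/R$. On every piece of the resulting partition, $F$ has mean $\bar F_R:=\E'_{C(R)}F$, and $\bar F_R\to\bar F$. Let $c_R(x)$ be the barycenter of the piece containing $x$, and put $c_R(x):=x$ outside $C(R)$. Since $f'$ is extremal, \eqref{eq:remainder} and \eqref{eq:trunc} give
\begin{multline*}
\E'\big[\varphi(X)-\varphi(c_R(X))-\ip{\nabla\varphi(c_R(X))}{X-c_R(X)}\big]\\
=\sum_Q\gamma'(Q)\big(\E'_Q\varphi-\varphi(c_Q)\big)\longrightarrow0.
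\end{multline*}
The quantity $\eta(r)-\eta(c)-\eta'(c)(r-c)$ is positive for $c\ne r$ and increases as $c$ moves away from $r$. It is therefore bounded away from $0$ when $r$ is bounded and $|r-c|$ is bounded away from $0$. It follows that $\Pi c_R(X)\to\Pi X$ in probability.

Let $h$ be a bounded continuous function on $V^\perp$. As $c_R$ is constant on each piece,
$$
\E'\big[(F(X)-\bar F_R)\,h(\Pi c_R(X))\,\mathbf 1_{C(R)}(X)\big]=0.
$$
Dominated convergence gives $\E'[(F(X)-\bar F)h(\Pi X)]=0$, so $\E'[F(X)\mid\Pi X]=\bar F$. Finally, $f'/f$ is a positive function of $\Pi x$, so $f$ and $f'$ have the same conditional distributions given $\Pi X$.
\end{proof}

\section{Nonlinear affine subspace concentration conditions}\label{sec:main}

Let $K\subseteq\R^n$ be a convex body and let $1\le k\le n$. Denote the last coordinate of $\R^{n+1}$ by $s$. From now on,
$$
C:=\{(sx,s):x\in K,\ s\ge0\},\qquad f:=\frac{e^{-s}}{n!\,|K|}.
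$$
Then $X=(SY,S)$, where $Y$ is uniform in $K$ and $S$ is an independent variable with density $s^ne^{-s}/n!$.

For a regular point $p\in\partial K$, put $\omega_p:=(1+\ip{\nu(p)}p^2)^{1/2}$. For $r>0$, the point $(rp,r)$ is regular for $C$, and its distance function is the linear function $(sx,s)\mapsto s\ell_p(x)/\omega_p$. The surface element of $\partial C$ is $\omega_pr^{n-1}dr\,dp$. A minorant $t$ on $K$ therefore lifts to the minorant
$$
t_{(rp,r)}(sx,s):=s\,t_p(x)/\omega_p
$$
on $C$, with the same bound on the rank. The map $F$ of the lift is positively homogeneous of degree $1$. Since $\int_0^\infty r^{n-1}e^{-r}dr=(n-1)!$, the lift satisfies
\begin{equation}\label{eq:lift}
\xi(sx,s)=s\,M(x).
\end{equation}

We first determine the extremals on $C$. With the notation of \eqref{eq:coarea}, consider the following condition on a $k$-dimensional linear subspace $V\subseteq\R^{n+1}$, where $D:=C\cap V$:
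\begin{equation}\label{eq:star}
\dim D=k,\ \text{ and for each $z\in\Pi(C)$ there is an $a_z$ with }C_z=a_z+D.\tag{$*$}
\end{equation}
If it holds, then $a_z$ is the unique minimizer of $s$ on $C_z$, and we define the Borel map $y\colon C\to D$ by $y(x):=x-a_{\Pi x}$.

\begin{prop}\label{prop:cone}
\leavevmode
\begin{enumerate}
\item If $V$ satisfies \eqref{eq:star}, then $t_p=\ell_p\circ y$ is a minorant of rank at most $k$ on $C$, and $\xi(X)$ has density $r^{k-1}e^{-r}/(k-1)!$ on $(0,\infty)$.
\item Let $t$ be a minorant of rank at most $k$ on $C$ such that $F$ is positively homogeneous of degree $1$ and $\E\xi=k$. Then there is a subspace $V$ satisfying \eqref{eq:star} for which $t_p(x)=\ell_p(y(x))$ almost everywhere.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The functions $\ell_p$ are linear, $y$ takes values in $V$, and $\ell_p(x)-\ell_p(y(x))=\ell_p(a_{\Pi x})\ge0$. Also $y$ is integrable, since $s(y(x))\le s(x)$. So $t$ is a minorant of rank at most $k$.

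The identity \eqref{eq:lift} for the kernel $\ell$ says that $\int\ell_p\,d\sigma(p)=s$. Hence $\xi=s\circ y$. By Fubini's theorem, $y(X)$ has density proportional to $e^{-s}$ on the $k$-dimensional cone $D$. This gives the stated law.

(b) Let $V$ be given by Lemma~\ref{lem:parallel}. For $z\in\Omega$, let $\gamma_z$ be the probability measure on $C_z$ with density proportional to $e^{-s}$, and let $c_z$ be its barycenter. For almost every $z\in\Omega$ we have $\int F\,d\gamma_z=\bar F$, and consequently
\begin{equation}\label{eq:slice}
\bar t_p=\int t_p\,d\gamma_z\le\ell_p(c_z)\qquad\text{for all regular }p\in\partial C.
\end{equation}

\emph{Step 1: equality on the slices.}
We have $\bar t_p\ge0$ almost everywhere. Otherwise, replacing $t_p$ by $0$ wherever $\bar t_p<0$ would contradict Proposition~\ref{prop:main}. If $J_p=0$, then $\ell_p$ vanishes on $V$, so \eqref{eq:slice} reads $\bar t_p\le\ell_p(z)$. Letting $z\to\Pi p$ gives $\bar t_p\le0$. Thus
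\begin{equation}\label{eq:vertical}
\bar t_p=0\qquad\text{for almost every $p$ with }J_p=0.
\end{equation}
By \eqref{eq:coarea} and \eqref{eq:slice},
\begin{align*}
k=\int_\Omega\int_{\partial C_z}\frac{\bar t_p}{J_p}f(p)\,d\mathcal H^{k-1}(p)\,dz
&\le\int_\Omega\int_{\partial C_z}\frac{\ell_p(c_z)}{J_p}f(p)\,d\mathcal H^{k-1}(p)\,dz\\
&=\int_\Omega\Big(k\int_{C_z}f\Big)dz=k.
\end{align*}
In the second line we applied the divergence theorem on $C_z$ to the field $f(x)(x-c_z)$. Its normal component at $p$ is $f(p)\ell_p(c_z)/J_p$, and its divergence is $f(x)(k-s(x-c_z))$.

Hence there is a set $\Omega'\subseteq\Omega$ of full measure such that, for $z\in\Omega'$, relation \eqref{eq:slice} holds and
$$
\Sigma_z:=\{p\in\partial C_z:\ p\text{ is regular for $C$ and }\bar t_p=\ell_p(c_z)\}
$$
has full measure in $\partial C_z$. Since $t_p\le\ell_p$, we obtain
\begin{equation}\label{eq:contact}
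t_p=\ell_p\quad\text{almost everywhere on }C_z\qquad(z\in\Omega',\ p\in\Sigma_z).
\end{equation}
Replacing $\Omega'$ by $\bigcap_{j\in\mathbb Z}2^j\Omega'$, we may assume that $2\Omega'=\Omega'$.

\emph{Step 2: the slices are translates of $D$.}
Let $z\in\Omega'$ and $p\in\Sigma_z$. By \eqref{eq:contact} and homogeneity, $t_p=\ell_p$ almost everywhere on $C_{2z}=2C_z$. So
$$
\ell_p(c_{2z})=\bar t_p=\ell_p(c_z).
$$
By Lemma~\ref{lem:dense}, the inequalities $\ell_p\ge0$ with $p\in\Sigma_z$ define $C_z$ inside $z+V$. They therefore also define $C_{2z}$ inside $2z+V$. It follows that
$$
2C_z-c_{2z}=\{v\in V:\ell_p(v)\ge-\bar t_p\text{ for all }p\in\Sigma_z\}=C_z-c_z.
$$
With $a_z:=c_{2z}-c_z$, this says that $2(C_z-a_z)=C_z-a_z$. A closed convex set that equals its double is a cone. So $C_z-a_z$ is the recession cone of $C_z$, which is $D$. In particular, $\dim D=k$.

Now let $z\in\Pi(C)$ be arbitrary. Choose $x_j\in\inter C$ with $x_j\to0$ and $z_j:=z+\Pi x_j\in\Omega'$. For every $x\in C_z$ we have $x+x_j-a_{z_j}\in D$, so $s(a_{z_j})\le s(x+x_j)$. Thus the points $a_{z_j}\in C$ are bounded. Any limit point $a_z$ lies in $C_z$ and satisfies $C_z\subseteq a_z+D\subseteq C_z$. This proves \eqref{eq:star}.

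\emph{Step 3: the form of $t$.}
Let $b$ be the barycenter of the density proportional to $e^{-s}$ on $D$. It lies in the relative interior of $D$, and $c_z=a_z+b$.

Let $z\in\Omega'$ and $p\in\Sigma_z$. In the identity $0=\ell_p(p)=\ell_p(a_z)+\ell_p(y(p))$ both terms are nonnegative, so $\ell_p(a_z)=0$ and $\bar t_p=\ell_p(b)$. Together with \eqref{eq:coarea} and \eqref{eq:vertical}, this shows that
\begin{equation}\label{eq:b}
\bar t_p=\ell_p(b)\qquad\text{for almost every }p\in\partial C.
\end{equation}

Fix $z\in\Omega'$. The restrictions $\ell_p|_V$ with $p\in\Sigma_z$ define the cone $D$, which contains no line. So we can pick $p_1,\ldots,p_k\in\Sigma_z$ for which these restrictions are linearly independent. By \eqref{eq:contact}, we have $\ip{G(p_i)}F=\ell_{p_i}\circ y$ almost everywhere on $C_z$. Hence the vectors $G(p_i)$ form a basis of $\R^k$, and there is a linear map $T_z\colon V\to\R^k$ with $F=T_z\circ y$ almost everywhere on $C_z$.

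For an arbitrary regular $p\in\partial C$, consider the linear function
$$
v\longmapsto\ell_p(v)-\ip{G(p)}{T_zv}
$$
on $V$. Since $t_p\le\ell_p$ on $C_z$, it is bounded below by $-\ell_p(a_z)$ on the cone $D$, and is therefore nonnegative on $D$. By \eqref{eq:slice}, its value at $b$ is $\ell_p(b)-\bar t_p$. If $p$ satisfies \eqref{eq:b}, the function thus vanishes at an interior point of $D$, and hence identically. So for almost every $p$ and every $z\in\Omega'$ we have $t_p=\ell_p\circ y$ almost everywhere on $C_z$. Fubini's theorem completes the proof.
\end{proof}

We now return from the cone to the body.

\begin{thm}\label{thm:main}
Every minorant $t$ of rank at most $k$ on $K$ satisfies \eqref{eq:mean} and \eqref{eq:fluct}. Equality holds in \eqref{eq:mean} if and only if $t=t^L$ almost everywhere for a pyramidal section $L$ of dimension $k-1$. In that case equality also holds in \eqref{eq:fluct}.
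\end{thm}

\begin{proof}
Lift $t$ to $C$. By \eqref{eq:lift},
$$
\E\xi=(n+1)\,\E M(Y),\qquad\E e^{\lambda\xi}=\E\,(1-\lambda M(Y))^{-(n+1)}.
$$
Both inequalities now follow from Proposition~\ref{prop:main}.

Sections $L$ of dimension $k-1$ correspond to $k$-dimensional subspaces $V$ with $\dim(C\cap V)=k$, by letting $V$ be the span of $L\times\{1\}$. Let $x\in K\setminus L$ and $z=\Pi(x,1)$. The cone over the intersection of $K$ with the half-flat through $x$ is
$$
C\cap\big(V+[0,\infty)z\big)=D\cup\bigcup_{r>0}rC_z.
$$
This is the sum of $D$ and a ray if and only if $C_z$ is a translate of $D$. Hence $L$ is pyramidal if and only if $V$ satisfies \eqref{eq:star}. In that case $y(x,1)=\alpha(x)\,(q(x),1)$, so the lift of $t^L$ is $\ell_p\circ y$. The statements about equality follow from Proposition~\ref{prop:cone}.
\end{proof}

It remains to state the consequences for cone volumes. Suppose that $K$ has barycenter $0$. For regular $p\in\partial K$, scale the inner normal $v_p$ so that $\ell_p(x)=\ell_p(0)(1+\ip{v_p}x)$. It lies in the convex body
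$$
K^*:=\{v\in\R^n:1+\ip v\cdot\ge0\text{ on }K\}.
$$
For $x\in K$ and a Borel set $B\subseteq\R^n$, let
$$
\mu_x(B):=\frac1{n|K|}\int_{\{p\,:\,v_p\in B\}}\ell_p(x)\,dp.
$$
This is the proportion of $K$ filled by the segments from $x$ to the boundary points with normal in $B$. For a reflexive polytope, $\mu_0(\{v_i\})=\vol(P_i)/\sum_j\vol(P_j)$.

\begin{cor}\label{cor:ASCC}
Let $K$ have barycenter $0$, and let $A\subsetneq\R^n$ be an affine subspace. Put $k:=\dim A+1$ and $\kappa:=k/(n+1)$.
\begin{enumerate}
\item For $0\le\eps<1$ we have $\mu_0\big((1-\eps)A+\eps K^*\big)\le\kappa/(1-\eps)$.
\item For $\kappa<\tau<1$ we have
$$
\frac{|\{x\in K:\mu_x(A)\ge\tau\}|}{|K|}\le\Big(\frac\tau\kappa\Big)^k\Big(\frac{1-\tau}{1-\kappa}\Big)^{n+1-k}.
$$
\item If $\mu_0(A)=\kappa$, then $\mu_0(A')=(\dim A'+1)/(n+1)$ for an affine subspace $A'$ complementary to $A$.
\end{enumerate}
\end{cor}

\begin{proof}
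(a) The functions $1+\ip v\cdot$ with $v\in A$ span a space of dimension $k$. If $v_p\in(1-\eps)A+\eps K^*$, let $v_p'$ be the shortest vector of $A$ with $v_p\in(1-\eps)v_p'+\eps K^*$, and put
$$
t_p(x):=(1-\eps)\,\ell_p(0)\,(1+\ip{v_p'}x).
$$
Put $t_p:=0$ otherwise. By the definition of $K^*$, this is a bounded minorant of rank at most $k$. Since the barycenter is $0$, inequality \eqref{eq:mean} is the claim.

(b) For $\eps=0$, this minorant has mass $M(x)=\mu_x(A)$. By \eqref{eq:fluct} and Markov's inequality, the proportion in question is at most $(1-\lambda\tau)^{n+1}(1-\lambda)^{-k}$. Take $\lambda=(\tau-\kappa)/(\tau(1-\kappa))$.

(c) By Theorem~\ref{thm:main}, the minorant used in (b) equals $t^L$ for some $L$ of dimension $k-1$. For almost every $p$ with $v_p\notin A$, the function $t^L_p$ therefore vanishes almost everywhere. Since $y(X)$ has a positive density on $D$, this forces $\ell_p=0$ on $L$. So $\mu_0$ is concentrated on $A\cup A'$, where
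$$
A':=\{v:1+\ip v\cdot=0\text{ on }L\}.
$$
The set $A'$ is nonempty because $\mu_0(A)<1$, so it is an affine subspace of dimension $n-k$. We have $\mu_0(A')\ge1-\kappa$, and (a) gives the reverse inequality. By (a) again, $A\cup A'$ lies in no proper affine subspace. Since $\dim A+\dim A'=n-1$, the two subspaces are complementary.
\end{proof}

\begin{thebibliography}{BLYZ13}

\bibitem[AK17]{AK17}
A.~Akopyan and R.~Karasev, \emph{Waist of balls in hyperbolic and spherical spaces}, arXiv:1702.07513.

\bibitem[BH16]{BH16}
K.\,J.~B\"or\"oczky and M.~Henk, \emph{Cone-volume measure of general centered convex bodies}, Adv. Math. \textbf{286} (2016), 703--721.

\bibitem[BLYZ13]{BLYZ13}
K.\,J.~B\"or\"oczky, E.~Lutwak, D.~Yang and G.~Zhang, \emph{The logarithmic Minkowski problem}, J. Amer. Math. Soc. \textbf{26} (2013), 831--852.

\bibitem[DFM86]{DFM86}
M.\,E.~Dyer, A.\,M.~Frieze and C.\,J.\,H.~McDiarmid, \emph{On linear programs with random costs}, Math. Programming \textbf{35} (1986), 3--16.

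\bibitem[EF24]{EF24}
K.~Eller and A.~Freyer, \emph{The affine subspace concentration inequality for centered convex bodies}, arXiv:2407.17799.

\bibitem[Fed69]{Fed69}
H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[FG06]{FG06}
M.~Fradelizi and O.~Gu\'edon, \emph{A generalized localization theorem and geometric inequalities for convex bodies}, Adv. Math. \textbf{204} (2006), 509--529.

\bibitem[FMW16]{FMW16}
M.~Fradelizi, M.~Madiman and L.~Wang, \emph{Optimal concentration of information content for log-concave densities}, in: High Dimensional Probability VII, Birkh\"auser, 2016, 45--60; arXiv:1508.04093.

\bibitem[FHK23]{FHK23}
A.~Freyer, M.~Henk and C.~Kipp, \emph{Affine subspace concentration conditions for centered polytopes}, Mathematika \textbf{69} (2023); arXiv:2207.08477.

\bibitem[Gro03]{Gro03}
M.~Gromov, \emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. \textbf{13} (2003), 178--215.

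\bibitem[GM87]{GM87}
M.~Gromov and V.\,D.~Milman, \emph{Generalization of the spherical isoperimetric inequality to uniformly convex Banach spaces}, Compositio Math. \textbf{62} (1987), 263--282.

\bibitem[HL14]{HL14}
M.~Henk and E.~Linke, \emph{Cone-volume measures of polytopes}, Adv. Math. \textbf{253} (2014), 50--62.

\bibitem[Kla17]{Kla17}
B.~Klartag, \emph{Convex geometry and waist inequalities}, Geom. Funct. Anal. \textbf{27} (2017), 130--164.

\bibitem[LS93]{LS93}
L.~Lov\'asz and M.~Simonovits, \emph{Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms \textbf{4} (1993), 359--412.

\bibitem[Sch14]{Sch14}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem[Wu23]{Wu23}
K.-Y.~Wu, \emph{Affine subspace concentration conditions}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Art.~16; arXiv:2201.06062.

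\end{thebibliography}

\end{document}
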